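\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ti}{\tilde}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{On the existence of almost minimal surfaces of prescribed topology in inessential manifolds and nilmanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
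\maketitle

\begin{abstract}
\noindent Let $N$ be a closed manifold of dimension at least three which is either rationally inessential, or aspherical with virtually nilpotent fundamental group. We prove that, for every Riemannian metric on $N$, every immersed closed surface is homotopic to an immersed surface whose mean curvature is arbitrarily small at all points. The class contains the three-sphere, the tori and, by a recent theorem, every manifold that admits positive scalar curvature. We deduce a $C^1$ closing lemma: for a $C^1$-generic metric on $N$, the minimal surfaces of each fixed topological type in each such homotopy class are dense. In particular minimal two-spheres are dense, even when $N$ is a torus. The main step is a min-max argument which shows that, in any closed manifold, the region covered by almost minimal spheres is either everything or carries all the higher homology of the universal cover.
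\end{abstract}

\section{Introduction}

\subsection{Background}
The mapping approach to minimal surfaces starts from a fixed domain. Sacks and Uhlenbeck \cite{SU} used it to find a branched minimal sphere in every closed manifold that is not aspherical, and Schoen and Yau \cite{SY} used it for incompressible surfaces. Colding and Minicozzi \cite{CM} realized the width of a sweep-out by spheres as the area of a bubble tree, and Zhou \cite{Z} did so for sweep-outs of genus $g\geq 2$. Building on \cite{Z}, Cheng and Zhou \cite{CZ} found a closed branched minimal surface in every closed manifold of dimension four or five. Nguyen \cite{Ng} found two in every dimension $n\geq4$, and extended the generic density theorem of Irie, Marques and Neves \cite{IMN} to surfaces of any codimension.

In these min-max constructions the domain may pinch and bubble, and the limit may be a multiple cover. So the genus is only bounded from above, and the homotopy class is lost. The density theorems give no bound on the genus at all. This leaves a basic question: \emph{for a given surface $S$, which homotopy classes of maps $S\to N$ contain minimal surfaces, and which parts of $N$ do these surfaces reach?}

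There are obstructions of two kinds. Some depend on the exact equation. An example is Almgren's theorem \cite{A2} that the minimal spheres of the round $S^3$ are equators. Others come from the maximum principle, and they survive when the mean curvature is only required to be small. An example is the absence of minimal spheres in a hyperbolic manifold. We give topological conditions on $N$ under which no metric has an obstruction of the second kind.

\subsection{Main result}
Throughout, $(N,h)$ is a closed connected smooth Riemannian manifold of dimension $n\geq3$, with universal cover $\ti N$. Surfaces are connected and need not be orientable. We write $H$ for the trace of the second fundamental form, and call a smooth immersion \emph{$\ep$-minimal} if $|H|<\ep$ everywhere.

An oriented $N$ is \emph{rationally inessential} if its fundamental class maps to zero in $H_n(B\pi_1(N);\Q)$. If $N$ is not orientable, the term refers to its orientation cover. Examples are the manifolds with finite fundamental group, all products $S^k\times X$ with $k\geq2$, and connected sums of these.

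\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item[(a)] $N$ is rationally inessential, or
\item[(b)] $N$ is aspherical and $\pi_1(N)$ is virtually nilpotent.
\end{itemize}
Let $h$ be any metric on $N$, let $\ep>0$, and let $u_0:S\to N$ be an immersion of a closed surface. Then $u_0$ is homotopic to an $\ep$-minimal immersion. The homotopy can be taken constant on any given compact set on which $u_0$ already satisfies $|H|<\ep$.
\end{theorem}

If $n\geq 4$, or if $n=3$ and $N$ is orientable, every homotopy class of maps $S\to N$ contains an immersion. In these cases the theorem has no hypothesis on the class.

The preprint \cite{O} proves that a closed oriented manifold with positive scalar curvature is rationally inessential. Granting this result, which we use nowhere else, we obtain the following.

\begin{corollary}
If $N$ admits one metric of positive scalar curvature, then the conclusion of Theorem \ref{main} holds for all metrics on $N$. In particular, for all metrics and all $\ep>0$, each tangent two-plane of $N$ is tangent to an $\ep$-minimal sphere.
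\end{corollary}

A small change of the metric makes the surfaces exactly minimal.

\begin{theorem}\label{closing}
Let $N$, $h$, $u_0$ be as in Theorem \ref{main}, and let $\delta>0$. There are a smooth function $f$ with $\|f\|_{C^1}<\delta$ and a somewhere injective immersion $u$, homotopic to $u_0$ and with $\delta$-dense image, such that $u$ is minimal and non-degenerate for $e^{2f}h$. If $n\geq5$, then $u$ is an embedding.

Consequently, for a residual set of metrics in the space of $C^1$ metrics on $N$, and for every $S$ and $u_0$, the somewhere injective minimal immersions homotopic to $u_0$ have dense union.
\end{theorem}

In dimension three the theorems apply to all closed manifolds modelled on $S^3$, $S^2\times\R$, $\R^3$ or Nil. They fail for those modelled on $\mathbb H^3$, $\mathbb H^2\times\R$ or $\widetilde{SL}_2$. In these geometries one applies the maximum principle to a Busemann function of $\mathbb H^3$, or of the base $\mathbb H^2$. The next example shows that the presence of minimal spheres is not enough.

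\begin{example}
Let $N=X\#Y$, where $X$ is hyperbolic and $Y$ is simply connected. Take a metric which is hyperbolic outside the ball of radius $\delta/20$ about a point $o\in X$, with $\delta$ small. On $\mathbb H^n$ let $b$ be a Busemann function and $d$ the distance to the preimage of $o$. Put $F=b+\delta\,\zeta(d)\log d$, where $\zeta$ is a fixed cutoff with small support, equal to $1$ near $0$.

On $\{d\geq\delta/10\}$ we have $|\nabla F|\leq12$, and the trace of $\nabla^2F$ on each two-plane is at least $1-C\delta$. So $F$ is strictly subharmonic on the part of any $\frac1{20}$-minimal surface in this region. Around each preimage of $o$, the function $F$ is larger on $\{d=\delta/2\}$ than on $\{d=\delta/10\}$. By the maximum principle, no $\frac1{20}$-minimal sphere meets $\{d\geq\delta/2\}$. The same holds for the minimal spheres of all $C^1$-close metrics.
\end{example}

\subsection{Further discussion}
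Fix $\ep>0$, and let $U\subset N$ be the union of the images of all $\ep$-minimal spheres. Theorem \ref{main} rests on the following statement, which has no topological hypothesis.

\begin{theorem}\label{structure}
For every $(N,h)$ the set $U$ is open. If $U\neq N$, there is a smooth compact domain $\Om\subset U$, possibly empty or disconnected, whose preimage $\ti\Om\subset\ti N$ has simply connected components and satisfies
\begin{equation}\label{acyclic}
H_k(\ti N,\ti\Om;\Z)=0\qquad\text{for all }k\geq2.
\end{equation}
\end{theorem}

When $U$ is empty, (\ref{acyclic}) says that $N$ is aspherical, as in \cite{SU}. In general it locates the spheres.

Several ingredients have earlier sources. We improve a surface by attaching many spheres to it. This is modelled on the combs of Koll\'ar, Miyaoka and Mori \cite{KMM}, and on the grafting arguments of Taubes \cite{T} and Gournay \cite{Go}. Catenoidal necks placed at the poles of a Green's function are the basis of the doubling constructions of Kapouleas and McGrath \cite{KM} and of Chu and Stern \cite{CS}. The passage from a property of discs to a two-convex exhaustion follows the theory of minimal hulls \cite{HL,DF}. The idea of forcing a width to vary while it is confined to a null set comes from \cite{IMN}. What we add is that attaching spheres makes $U$ a two-convex set, and that sweep-outs taken relative to this set determine its homology.

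We also state what is not proved. We do not obtain exactly minimal surfaces for a given metric. The perturbation in Theorem \ref{closing} is small in $C^1$, as in Rifford's closing lemma for geodesics \cite{R}, and our argument does not make it small in $C^2$. We do not settle the $C^\infty$-generic version.

In \S\ref{sketch} we fix notation and outline the proof. In \S\ref{attach} we attach spheres to a surface. In \S\ref{convex} we prove the convexity of $U$. In \S\ref{minmax} we carry out the min-max argument and prove Theorems \ref{structure} and \ref{main}. In \S\ref{perturb} we prove Theorem \ref{closing}.

\section{Sketch of the method}\label{sketch}

\subsection{Some notations}
Local constructions are made in normal coordinates $X\in\R^n$ centered at a point of $N$. Let $H_0$ and $A_0$ be the Euclidean mean curvature and second fundamental form of a surface in these coordinates. Since $h_{ij}=\delta_{ij}+O(|X|^2)$,
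\begin{equation}\label{compare}
|H-H_0|\leq C\big(|X|+|X|^2|A_0|\big),
\end{equation}
where $C$ depends only on $h$. Let $P\subset\R^n$ be a two-plane. A surface $y\mapsto y+v(y)$, $y\in P$, with $|\nabla v|$ small satisfies
\begin{equation}\label{graph}
H_0=(\Delta v)^{\perp}+O\big(|\nabla v||\nabla^2v|\big),
\end{equation}
where $\perp$ is the projection to $P^\perp$. For $P\subset T_xN$ we call $D(x,P,\rho)=\exp_x(P\cap B_\rho)$ a \emph{flat disc}.

Put $r=|y|$. We write $v=O_2(g(r))$ if $|\nabla^jv|\leq Cr^{-j}g(r)$ for $j=0,1,2$. For small $t>0$ let $\eta_t\in[0,1]$ be a fixed smooth function of $\log r/\log t$, equal to $0$ for $r\leq t^{5/4}$ and to $1$ for $r\geq t^{9/8}$. Then $r|\eta_t'|+r^2|\eta_t''|\leq C/|\log t|$. Hence, as $t\to0$,
\begin{equation}\label{cutoff}
R=O_2(r^2)\quad\Longrightarrow\quad \eta_tR=O_2(r^2),\qquad\Delta(\eta_tR)=\eta_t\Delta R+o(1).
\end{equation}

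For a normal field $w$ along a fixed immersion $u$, let $\mathcal H(w)$ be the mean curvature of $\exp_uw$, transported back to $u$ and projected to its normal bundle. If $|w|+|\nabla w|$ is small, this identification of normal bundles is close to an isometry, and
\begin{equation}\label{linear}
\mathcal H(w)=H+\Delta^\perp w+O\big((|w|+|\nabla w|)(1+|\nabla^2w|)\big).
\end{equation}
Finally, a surface is minimal for $e^{2f}h$ if and only if its mean curvature for $h$ is
\begin{equation}\label{conformal}
H=2\nabla^\perp f.
\end{equation}

\subsection{Sketch of the proof}
\textbf{First}, we cancel the mean curvature of a surface wherever it lies in $U$. We do this by joining it to many $\ep$-minimal spheres through small catenoids. Each sphere takes one very small neck, so it stays $\ep$-minimal and the genus does not change. It is then enough to prove that $U=N$.

\textbf{Second}, the same construction shows that an $\ep$-minimal disc with boundary in $U$ lies in $U$. So $U$ is strictly two-convex, and it has a compact core $\Om$ which contains all minimal spheres.

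\textbf{Finally}, we enlarge the metric outside $\Om$ by a conformal factor that is constant outside $U$. The minimal spheres of the new metric still lie in $\Om$, so widths cannot change. But a sweep-out which is non-trivial relative to $\Om$ has width tending to infinity. This gives (\ref{acyclic}), which is incompatible with (a) and with (b).

\section{Attaching spheres to a surface}\label{attach}

The set $U$ is open, because a diffeomorphism of $N$ sufficiently $C^2$-close to the identity keeps a given sphere $\ep$-minimal. The main result of this section is the following.

\begin{proposition}\label{graft}
Let $u:S\to N$ be an immersion of a closed surface, and let $K\subset S$ be a compact set containing $u^{-1}(N\setminus U)$. If $|H|<\ep$ on $K$, then $u$ is homotopic relative to $K$ to an $\ep$-minimal immersion.
\end{proposition}

\subsection{Spheres with prescribed tangent plane}

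\begin{lemma}\label{teeth}
For every compact $Z\subset U$ there are $\rho>0$ and a compact $Z'\subset U$ with the following property. For each $x\in Z$ and each two-plane $P\subset T_xN$, there is a null-homotopic $\ep$-minimal sphere in $Z'$ which maps a disc of its domain diffeomorphically onto $D(x,P,\rho)$.
\end{lemma}

\begin{proof}
$1^\circ$. Take an $\ep$-minimal sphere through $x$, with tangent plane $P$ there. Locally it is the graph over $P$ of some $v=O_2(r^2)$. Replace $v$ by $\eta_tv$. By (\ref{compare})--(\ref{cutoff}), the mean curvature becomes $\eta_tH+o(1)$. For small $t$ the sphere is still $\ep$-minimal, and it contains a flat disc $D(x,P,\rho)$. We may take $\rho$ as small as we like.

$2^\circ$. Let $P'$ be a plane that meets $P$ exactly in a line. In the three-space $P+P'$ take a catenoid with ends parallel to $P$. It is tangent to a translate of $P'$ at some point. Move this point to the origin and dilate by a small factor $c$. On the catenoid $H_0=0$ and $|X|^2|A_0|\leq Cc$. So $|H|<\ep/2$ on its part over $\{r\leq\rho\}$, if $\rho$ and $c$ are small.

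Over $\{\rho/4\leq r\leq\rho/2\}$ the two ends are graphs with $C^2$ norm $O(c|\log c|)$. Cut both off there, and continue each by a copy of the sphere from $1^\circ$ with $D(x,P,\rho/2)$ removed. For small $c$ this gives an $\ep$-minimal sphere tangent to $P'$ at $x$. It is homotopic to a map that factors through a fold of $S^2$ onto a disc, so it is null-homotopic.

Any plane can be reached from $P$ by two such moves. Applying $1^\circ$ after each move, we obtain the required sphere for each single pair $(x,P)$.

$3^\circ$. If $(x',P')$ is close to $(x,P)$, a diffeomorphism $C^2$-close to the identity carries $D(x,P,\rho)$ to $D(x',P',\rho)$. The lemma follows by compactness of the Grassmann bundle over $Z$.
\end{proof}

\subsection{Cancellation of the mean curvature on a disc}

\begin{lemma}\label{comb}
Let $u:S\to N$ be an immersion, and let $D\subset S$ be a closed disc with $u(D)\subset U$. Let $\chi:S\to[0,1]$ be smooth and supported in the interior of $D$, and let $\delta>0$. Then $u$ is homotopic relative to $S\setminus D$ to an immersion $u'$ with $u'(D)\subset U$, whose mean curvature $H'$ satisfies at each point of $S$
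$$|H'|<\ep\qquad\text{or}\qquad|H'|\leq(1-\chi)|H|+\delta.$$
\end{lemma}

\begin{proof}
Let $\rho$ be given by Lemma \ref{teeth} for $Z=u(D)$. Decrease it so that $C\rho<\ep/4$, with $C$ as in (\ref{compare}). Choose an isothermal coordinate $z$ near $D$, with induced metric $\lambda^2|dz|^2$. Let $G$ be the $\Z^2$-periodic function with
$$\Delta G=2\pi\Big(\sum_{p\in\Z^2}\delta_p-1\Big),\qquad G(z)=\log|z|+O_2(|z|^2)\quad\text{near }0.$$
There is no linear term because $G$ is even. For small $t>0$ put
$$\xi=\frac{\lambda^2\chi}{2\pi}H,\qquad w_t=t^2G(z/t)\,\xi,\qquad u_t=\exp_uw_t.$$

We will modify $u_t$ near the points $p\in t\Z^2$ that lie in a fixed compact neighborhood of $\operatorname{supp}\chi$ in the interior of $D$. Near the other lattice points $w_t=0$. At such a $p$, use normal coordinates at $u(p)$, and put
$$P=du(T_pS),\qquad y=du_p(z-p)\in P,\qquad r=|y|=\lambda(p)|z-p|.$$
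Write $t^2\xi(p)=c\nu$, where $\nu\perp P$ is a unit vector and $0\leq c\leq Ct^2$. All estimates below are uniform in $p$.

\medskip
\textbf{Step 1: outside the discs $\{r<t^{5/4}\}$.} Here $|w_t|+|\nabla w_t|\leq Ct^{3/4}$ and $|\nabla^2w_t|\leq Ct^{-1/2}$. Also $\Delta^\perp w_t=-\chi H+O(t^{3/4})$. By (\ref{linear}),
\begin{equation}\label{outer}
\mathcal H(w_t)=(1-\chi)H+O(t^{1/4}).
\end{equation}

\textbf{Step 2: the annulus $t^{5/4}\leq r\leq t^{9/8}$.} In the normal coordinates,
\begin{equation}\label{expand}
u_t=y+c\log\frac{r}{\lambda(p)t}\,\nu+R,\qquad R=O_2(r^2).
\end{equation}
To see this, note that $R$ is a sum of four terms. The term $u-y$ and the contribution of the regular part of $G$ are $O_2(r^2)$. The variation of $\xi$ contributes $O_2(t^2|\log t|\,r)$. The non-linear part of the exponential map contributes $O_2(t^4|\log t|^2)$. The last two are also $O_2(r^2)$ on this annulus.

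Replace $R$ by $\eta_tR$ in (\ref{expand}). Before and after this change, the error term in (\ref{graph}) is at most
$$C(r+t^2/r)(1+t^2/r^2)=O(t^{1/4}),$$
and the right side of (\ref{compare}) is $o(1)$. The logarithm is harmonic. So by (\ref{cutoff}) the new mean curvature is $\eta_t$ times the old one, up to $o(1)$. By (\ref{outer}) its norm is at most $(1-\chi)|H|+o(1)$.

\medskip
\textbf{Step 3: the disc $r\leq t^{5/4}$.} If $c=0$, fill in the flat disc. If $c>0$, consider the catenoid formed by the two graphs
$$v_\pm=c\Big(\log\frac{c}{2\lambda(p)t}\pm\operatorname{arccosh}\frac rc\Big)\nu,\qquad r\geq c.$$
For $r\geq2c$, the graph $v_+$ differs from the logarithmic term in (\ref{expand}) by $O_2(c^3/r^2)$. Interpolate between the two on $\frac12t^{5/4}\leq r\leq t^{5/4}$. The mean curvature there is $o(1)$, by (\ref{compare}) and (\ref{graph}).

Now follow $v_+$ in to the waist, and $v_-$ out to $r=\rho/2$. On this part $H_0=0$, and
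$$|A_0|\leq Cc/r^2,\qquad |X|\leq r+Cc\big(|\log c|+|\log t|\big).$$
Since $c\leq r$ and $c\leq Ct^2$, we get $|X|^2|A_0|=o(1)$. So $|H'|\leq C\rho+o(1)<\ep/2$. On $\rho/4\leq r\leq\rho/2$ the $C^2$ norm of $v_-$ is $o(1)$. Cut it off there, and continue by the sphere of Lemma \ref{teeth} for $(u(p),P)$ with $D(u(p),P,\rho/2)$ removed. For small $t$, the whole inserted piece has $|H'|<\ep$.

Each inserted piece is a disc, so the result is an immersion $u'$ of the same surface $S$. The pieces lie in an $o(1)$-neighborhood of $Z'$, so $u'(D)\subset U$. Up to homotopy relative to $S\setminus D$, the map $u'$ is obtained from $u$ by adding null-homotopic spheres. Hence it is homotopic to $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graft}]
The set $\{|H|\geq\ep\}$ is compact and disjoint from $K$. Cover it by open sets $O_1,\dots,O_m$ such that $\overline O_j$ lies in the interior of a closed disc $D_j\subset S\setminus K$. Choose cutoffs $\chi_j$ as in Lemma \ref{comb} for $D_j$, with $\chi_j=1$ on $O_j$.

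Suppose the current immersion maps $S\setminus K$ into $U$ and has $\{|H|\geq\ep\}\subset\bigcup_{i\geq j}O_i$. Then $(1-\chi_j)|H|<\ep$ on the compact set $S\setminus\bigcup_{i>j}O_i$. Apply Lemma \ref{comb} with $D_j$, $\chi_j$ and a small enough $\delta$. The new immersion has the same two properties with $j+1$ in place of $j$. After $m$ steps it is $\ep$-minimal.
\end{proof}

\begin{corollary}\label{disc}
Let $v$ be an immersed sphere, or an immersed closed disc with boundary in $U$. If $|H|<\ep$ on $v^{-1}(N\setminus U)$, then the image of $v$ lies in $U$.
\end{corollary}

\begin{proof}
For a sphere, Proposition \ref{graft} gives an $\ep$-minimal sphere through every point of the image outside $U$. So there is no such point.

For a disc, choose a unit normal field $\nu$ and a cutoff $\zeta$ which equals $1$ near the boundary and is supported in $v^{-1}(U)$. For small $\sigma>0$, the map
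$$(z,\tau)\mapsto\exp_{v(z)}\big(\sigma\tau\zeta(z)\nu(z)\big),\qquad|z|^2+\tau^2=1,$$
is an immersed sphere. It agrees with $v$ where $z\notin\operatorname{supp}\zeta$, and it takes values in $U$ elsewhere. Apply the first case.
\end{proof}

\section{Convexity of the region covered by spheres}\label{convex}

In this section we assume $U\neq N$.

\subsection{Construction of an exhaustion function}

\begin{proposition}\label{exhaust}
There are a smooth proper function $F:U\to[0,\infty)$ and a number $a$ such that
\begin{equation}\label{twoconvex}
\tr_P\nabla^2F>\frac\ep4|\nabla F|
\end{equation}
for every tangent two-plane $P$ at every point of $\{F\geq a\}$.
\end{proposition}

\begin{proof}
The function $d=\dist(\cdot,N\setminus U)$ is locally semiconcave on $U$, with $|\nabla d|=1$ almost everywhere. By Alexandrov's theorem, at almost every $x\in U$ there is an orthonormal frame in which
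$$d(\exp_x\xi)=d(x)-\xi_n-\tfrac12\kappa(\xi,\xi)+o(|\xi|^2),\qquad\kappa(e_n,\cdot)=0.$$
Fix such an $x$ with $\ell=d(x)$ small. The nearest point of $N\setminus U$ is $x'=\exp_x(\ell e_n)$. Since $d\leq\dist(\cdot,x')$ with equality at $x$, we have $\kappa\geq-3/(2\ell)$.

\medskip
\emph{Claim: $\tr_P\kappa\geq\ep/2$ for every two-plane $P\perp e_n$.}

Let $\Pi_s$ be parallel transport along the geodesic $\gamma(s)=\exp_x(se_n)$. The curve $s\mapsto\exp_{\gamma(s)}\Pi_s\xi$ has speed at most $1+C|\xi|^2$. Therefore
$$d(\exp_x\xi)>\ell+C\ell|\xi|^2\quad\Longrightarrow\quad\exp_{x'}\Pi_\ell\xi\in U.$$
For $\beta>C\ell$ consider the small disc
$$y\mapsto\exp_{x'}\Pi_\ell\Big(y-\big(\tfrac12\kappa(y,y)+\beta|y|^2\big)e_n\Big),\qquad y\in P.$$
By the expansion of $d$, it lies in $U$ except for its center $x'$. At the center $|H|=|\tr_P\kappa+4\beta|$. If $\tr_P\kappa<\ep-4C\ell$, we can choose $\beta$ so that this is less than $\ep$. Then $x'\in U$ by Corollary \ref{disc}, which is false. This proves the claim for small $\ell$.

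\medskip
Let $F_0=1/d$. After rotating $e_1,\dots,e_{n-1}$, an arbitrary two-plane $P$ at $x$ has the basis $e_1$, $\cos\theta\,e_2+\sin\theta\,e_n$. Then
$$\ell^2\tr_P\nabla^2F_0=\cos^2\theta\,(\kappa_{11}+\kappa_{22})+\sin^2\theta\Big(\frac2\ell+\kappa_{11}\Big)\geq\frac\ep2.$$
So $\tr_P\nabla^2F_0\geq\frac\ep2|\nabla F_0|=\frac\ep2d^{-2}$ almost everywhere outside a compact subset of $U$.

It remains to smooth $F_0$. Condition (\ref{twoconvex}) defines a convex cone of pairs $(\nabla F,\nabla^2F)$, and it is preserved when a non-negative form is added to the Hessian. The function $F_0$ is locally semiconvex. So its distributional Hessian is locally bounded below, and its singular part is non-negative. Because of this lower bound, freezing the coefficients of $h$ in a small chart loses an arbitrarily small part of the margin $\frac\ep4d^{-2}$. Hence the mollifications of $F_0$ in small charts satisfy (\ref{twoconvex}) with a uniform margin. Richberg's construction, which patches local approximations by regularized maxima (see \cite{HLP}), then gives a smooth $F$ with $|F-F_0|<1$ that satisfies (\ref{twoconvex}) outside a compact set. Extend it smoothly over the rest of $U$.
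\end{proof}

Increase $a$ and choose $b>a$ so that $[a,b]$ consists of regular values of $F$. Put
$$\Om=\{F\leq a\},\qquad\Om'=\{F\leq b\}.$$
Then $\Om'$ is $\Om$ with a collar attached. Let $\psi_0$ be a smooth non-decreasing function, equal to $0$ near $(-\infty,a]$ and to $1$ on $[b,\infty)$. Define $\psi=\psi_0(F)$ on $U$, and $\psi=1$ on $N\setminus U$. If $U$ is empty, then $\Om=\Om'=\emptyset$ and $\psi=1$. We use the same letters for the pull-backs of these functions to coverings of $N$.

\subsection{Confinement of minimal spheres and discs}

\begin{lemma}\label{branch}
Let $n\geq4$. A branched minimal surface can be changed in an arbitrarily small neighborhood of a branch point $p$, without moving the image of $p$, so that it is immersed there with arbitrarily small mean curvature.
\end{lemma}

\begin{proof}
Use a conformal coordinate $z$ centered at $p$ and normal coordinates at $u(p)$. For some $m\geq2$ we have $\partial_zu=z^{m-1}\alpha+O(|z|^m)$ with $\alpha\neq0$. The harmonic map equation gives $\Delta u=O(|u||\nabla u|^2)=O(|z|^{3m-2})$. So the Taylor polynomial of $u$ of degree $2m$ is harmonic, and
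$$\partial_zu=z^{m-1}e_0(z)+O(|z|^{2m})$$
with $e_0$ a holomorphic polynomial. Conformality gives $e_0\cdot e_0=O(z^{m+1})$.

The null quadric in $\mathbb C^n$ is smooth at $\alpha$. Hence there is a holomorphic $e=e_0+O(z^{m+1})$ with $e\cdot e=0$. Since $n\geq4$, near $0$ there is also a holomorphic $e'$, pointwise independent of $e$, with $e'\cdot e'=e\cdot e'=0$. For $\tau>0$ the map
$$v_\tau=2\operatorname{Re}\int_0^z\big(\zeta^{m-1}e(\zeta)+\tau e'(\zeta)\big)\,d\zeta$$
is a Euclidean minimal immersion, and $|\nabla v_\tau|$ is comparable to $\mu=|z|^{m-1}+\tau$. We have $|v_\tau|\leq C|z|\mu$ and $|A_0|\leq C\mu^{-2}$. So $|H|\leq C|z|$ by (\ref{compare}).

Also $u-v_0=O_2(|z|^{2m+1})$. Interpolating between $v_0$ and $u$ on $\sigma\leq|z|\leq2\sigma$ gives an immersion with $|H|\leq C\sigma^{2m-1}/\sigma^{2m-2}=C\sigma$. Take $\sigma$ small, and then replace $v_0$ by $v_\tau$ with $\tau$ small.
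\end{proof}

\begin{lemma}\label{confine}
On an open subset of a covering of $N$, consider a metric $e^{2(t\psi+\varphi)}h$ with $t\geq0$ and $|\nabla\varphi|\leq\ep/10$. Let $u$ be a branched minimal sphere for this metric, or a branched minimal disc with unbranched boundary lying over $\Om$. If $n=3$, assume that $u$ is immersed. Then $u$ lies over $\Om$.
\end{lemma}

\begin{proof}
Outside $U$ the function $\psi$ is constant, so (\ref{conformal}) gives $|H|\leq\ep/5$ there. Given any point of the surface, Lemma \ref{branch} lets us remove the branch points while keeping this point, and keeping $|H|<\ep$ outside $U$. By Corollary \ref{disc}, applied to the projection to $N$, the point lies over $U$.

So $F\circ u$ is defined everywhere. At the unbranched points where $F\circ u>a$,
$$\Delta(F\circ u)=\tr_P\nabla^2F+2t\,\psi_0'(F)|\nabla^\perp F|^2+2\langle\nabla^\perp\varphi,\nabla F\rangle>0,$$
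where $P$ is the tangent plane. The strong maximum principle gives $F\circ u\leq a$.
\end{proof}

\begin{corollary}\label{injective}
The components of $\ti\Om$ are simply connected.
\end{corollary}

\begin{proof}
Take a smooth Jordan curve in the interior of $\Om$ which is null-homotopic in $N$. By Morrey \cite{Mo} it bounds a disc of least area. If $n=3$, this disc has no interior branch points by Gulliver \cite{Gu}. Lemma \ref{confine}, applied to a slightly smaller disc, shows that it lies in $\Om$.
\end{proof}

\section{Min-max results}\label{minmax}

\subsection{Results about widths}
Let $X$ be a closed Riemannian manifold, and let $\gamma_0:D^m\times S^2\to X$ be smooth, with $m\geq0$. Its \emph{width} is
$$\W=\inf_\gamma\ \max_{x\in D^m}\Area\big(\gamma(x,\cdot)\big),$$
where $\gamma$ runs over the smooth maps homotopic to $\gamma_0$ relative to $\partial D^m\times S^2$. By mollification, continuous families in $C^0\cap W^{1,2}(S^2,X)$ give the same number. Let $\E(X)$ be the set of finite sums of areas of harmonic maps $S^2\to X$. A non-constant harmonic sphere is a branched minimal immersion, and its area equals its energy.

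\begin{lemma}\label{width}
If $\W$ is positive and larger than the areas of the slices over $\partial D^m$, then $\W\in\E(X)$.
\end{lemma}

\begin{proof}
We first pass from area to energy as in \cite{CM,Z}. Let $g_0$ be the round metric, and let $\delta$ be a positive continuous function on $D^m$. Add $\delta(x)g_0$ to the metric induced by $\gamma(x,\cdot)$, and uniformize with three points fixed. This gives diffeomorphisms of $S^2$ depending continuously on $x$, $\gamma$ and $\delta$ \cite{ES}. The energy of the reparametrized slice is at most the area of the modified metric.

Fix $\delta=\delta_0$ on $\partial D^m$, so small that these areas are less than $\W$ there. Let $\delta$ decrease quickly to a much smaller value in the interior. We obtain a single homotopy class with fixed boundary values. Its min-max value for the energy is $\W$, and its boundary values have energy less than $\W$.

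Lamm \cite{La} proves that a min-max class for the Sacks--Uhlenbeck $\alpha$-energies yields critical points, along a sequence $\alpha\to1$, which converge to a bubble tree with no loss of energy. Consequently the min-max value of the energy is the sum of the energies of finitely many harmonic maps. His corollary is written for closed parameter spaces. It applies here because the boundary values lie strictly below the min-max level, so the deformations can be chosen to fix them.
\end{proof}

\begin{lemma}\label{sard}
The set $\E(X)$ has measure zero.
\end{lemma}

\begin{proof}
By Lyapunov--Schmidt reduction, the energies of the harmonic spheres $C^{2,\alpha}$-close to a given one are critical values of a smooth function on a finite-dimensional ball. Countably many such functions $f_i$ account for all harmonic spheres. Each element of $\E(X)$ is then a critical value of some $f_{i_1}(x_1)+\dots+f_{i_l}(x_l)$. Apply Sard's theorem.
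\end{proof}

The next lemma is Almgren's gluing argument \cite{A1}. Fix a smooth triangulation of $N$ and lift it to $\ti N$.

\begin{lemma}\label{lower}
There is $c>0$ with the following property. Let $A\subset Y$ be subcomplexes of $\ti N$, and let $m\leq n-2$. Let $\gamma:D^m\times S^2\to Y$ be a Lipschitz map which sends $\partial D^m\times S^2$ into the union of $A$ and finitely many smooth arcs. If the current $\gamma_\#[D^m\times S^2]$ is non-zero in $H_{m+2}(Y,A)$, then some slice of $\gamma$ has area at least $c$ outside $A$.
\end{lemma}

\begin{proof}
Work with integral currents modulo those supported in $A$, and measure mass outside $A$. By the deformation theorem \cite{FF}, there are $c_0$ and $C$ such that a relative cycle of positive dimension and mass $\mu<c_0$ bounds a relative chain in $Y$ of mass at most $C\mu$.

Suppose all slices have area less than $c$ outside $A$. Triangulate $D^m$ so finely that $T_\sigma=\gamma_\#[\sigma\times S^2]$ has mass less than $c$ for every simplex $\sigma$. We have $T_\sigma=0$ for $\sigma\subset\partial D^m$. If $c$ is small, induction on $\dim\sigma$ gives chains $R_\sigma$ of mass $O(c)$ with
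$$\partial R_\sigma=T_\sigma-R_{\partial\sigma},\qquad R_\sigma=0\ \text{ for }\sigma\subset\partial D^m.$$
Summing over the $m$-simplices shows that $\gamma_\#[D^m\times S^2]$ is a boundary.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}
By Corollary \ref{injective}, only (\ref{acyclic}) remains. Choose the triangulation so that $\Om'$ is a subcomplex, and put $h_t=e^{2t\psi}h$.

\medskip
\textbf{Case 1: $n\geq4$.} Suppose (\ref{acyclic}) fails, and let $k\geq2$ be the least degree in which it does. Join the components of $\ti\Om$ by arcs in the pattern of a tree. This gives a simply connected space $A$ with a map to $\ti N$, which we take smooth on the arcs. If $\Om$ is empty, let $A$ be a point. Then $H_j(\ti N,A)=H_j(\ti N,\ti\Om)$ for $j\geq2$.

By the relative Hurewicz theorem, a non-zero class in $H_k(\ti N,\ti\Om)$ comes from $\pi_k(\ti N,A)$. It is represented by a map
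$$\gamma_0:D^{k-2}\times S^2\to\ti N$$
whose restriction to $\partial D^{k-2}\times S^2$ factors through $A$. For $k\geq3$, take a representative on $I^{k-2}\times I^2$ that is constant on $I^{k-2}\times\partial I^2$. For $k=2$, use that $\pi_2(\ti N)\to\pi_2(\ti N,A)$ is onto. We may take $\gamma_0$ smooth. To arrange this on the boundary, first make the map locally constant near the preimages of the ends of the arcs, and then smooth it separately in the arcs and in $\ti\Om$.

Let $\W(t)$ be the width of the projection of $\gamma_0$ in $(N,h_t)$. It is continuous in $t$. Every competitor lifts to $\ti N$ and represents a non-zero class of $H_k(\ti N,\ti\Om')$. So Lemma \ref{lower} gives
\begin{equation}\label{growth}
\W(t)\geq ce^{2t}.
\end{equation}
The areas of the boundary slices do not depend on $t$. So for large $t$, Lemma \ref{width} writes $\W(t)$ as a sum of areas of branched minimal spheres of $h_t$. By Lemma \ref{confine} they lie in $\Om$, and $h_t=h$ near $\Om$. Thus $\W(t)\in\E(N,h)$ for all large $t$. By Lemma \ref{sard}, $\W(t)$ is eventually constant. This contradicts (\ref{growth}).

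\medskip
\textbf{Case 2: $n=3$.} Lemma \ref{branch} is not available, so we use existence theorems that give immersed spheres. By Meeks and Yau \cite{MY}, $\pi_2(N)$ is generated as a $\pi_1(N)$-module by immersed minimal spheres. These lie in $\Om$ by Lemma \ref{confine}. So $H_2(\ti\Om)\to H_2(\ti N)$ is onto. Since $H_1(\ti\Om)=0$, we get $H_2(\ti N,\ti\Om)=0$.

Suppose $H_3(\ti N,\ti\Om)\neq0$. Then the closure of $\ti N\setminus\ti\Om$ has a compact component $V$. By excision and duality, $H^1(V)=H_2(V,\partial V)=0$. Hence the components of $\partial V$ are spheres. By van Kampen's theorem $V$ is simply connected. Capping it with balls gives a manifold $X$ diffeomorphic to $S^3$, by Perelman's theorem (see \cite{MT}). Extend $h$ smoothly from $V$ to $X$, and extend $\psi$ by zero.

Let $\W(t)$ be the Simon--Smith width of $(X,h_t)$ for sweep-outs by embedded spheres. It is continuous in $t$. It satisfies (\ref{growth}), because some slice of each sweep-out bisects a fixed ball in $V\setminus\ti\Om'$. By the Simon--Smith theorem \cite{CD,DP}, $\W(t)$ is a sum of areas of embedded minimal spheres, with integer multiplicities. By Lemma \ref{sard}, for some $t$ one of these spheres $\Sigma$ meets $\{\psi>0\}$.

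Choose $a'>a$ close to $a$, with $\Sigma$ transverse to $V\cap\{F=a'\}$. Let $\Sigma'$ be a component of $\Sigma\cap(V\setminus\{F<a'\})$ that meets $\{\psi>0\}$. It has genus zero. Each of its boundary circles lies on a sphere in $\{F=a'\}$. Cap each circle by a disc in that sphere and round the corner. We get an immersed sphere which is minimal outside the preimage of $U$. By Corollary \ref{disc}, $\Sigma'$ lies over $U$. Then $F$ has an interior maximum on $\Sigma'$. This contradicts the inequality in the proof of Lemma \ref{confine}. \qed

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{graft} it suffices to show $U=N$. For this we may pass to a finite cover. So we assume that $N$ is oriented, and in case (b) that $\Gamma=\pi_1(N)$ is nilpotent. Suppose $U\neq N$, so that (\ref{acyclic}) holds.

\medskip
\textbf{Case (a).} Build $B\Gamma$ from $N$ by attaching cells of dimension at least three, and let $E\Gamma$ be its universal cover. The projection of cellular chains $C_*(\ti N)\to C_*(\ti N,\ti\Om)$ extends to a $\Gamma$-equivariant chain map on $C_*(E\Gamma)$. Indeed, the boundary of a new cell is sent to a relative cycle of dimension at least two, and this cycle bounds by (\ref{acyclic}).

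Passing to coinvariants, the natural map $H_n(N;\Q)\to H_n(N,\Om;\Q)$ factors through $H_n(B\Gamma;\Q)$. This map is injective because $\Om\neq N$. So $N$ is rationally essential, a contradiction.

\medskip
\textbf{Case (b).} Here $N$ has no non-trivial sweep-outs by spheres. We create one by puncturing $N$, and keep the minimal spheres away from the puncture by a slowly varying conformal factor.

Fix a small closed ball $B\subset N\setminus\Om'$, which we take to be a subcomplex. Fix a lift $\ti B$, and let $Y=\ti N\setminus\operatorname{int}\ti B$. Since $\ti N$ is contractible, $H_{n-1}(Y)=H_n(\ti N,Y)=\Z$. By (\ref{acyclic}) and the exact sequence of the triple $(\ti N,Y,\ti\Om')$,
\begin{equation}\label{link}
H_{n-1}(Y)\to H_{n-1}(Y,\ti\Om')\quad\text{is injective.}
\end{equation}

By Malcev's theorem, $\Gamma$ is a cocompact lattice in a simply connected nilpotent Lie group $L$, and $L/\Gamma$ is homotopy equivalent to $N$. A smooth homotopy equivalence lifts to a Lipschitz quasi-isometry $L\to\ti N$ of degree $\pm1$. In exponential coordinates, a left-invariant metric on $L$ has polynomial coefficients, and the distance from the origin grows at least like a positive power of the norm. Take the image of a round sphere in these coordinates and slice it by two-spheres. For each large $R$ we obtain
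$$\gamma_0:D^{n-3}\times S^2\to Y$$
with constant boundary slices. It generates $H_{n-1}(Y)$ and stays at distance more than $R$ from $\ti B$. Its slices have area at most $R^C$, with $C$ independent of $R$.

Since $\Gamma$ is residually finite, there is a finite cover $N_R$ of $N$ in which the projection of $\gamma_0$ stays at distance more than $R$ from the projection $B_R$ of $\ti B$. Let $X$ be the double of $N_R\setminus\operatorname{int}B_R$. Give it the metric $h$, smoothed in a thin neck around $\partial B_R$ in a way independent of $R$. The function $\psi$ equals $1$ near the neck. Choose a smooth $\varphi\geq0$ on $X$ such that
\begin{itemize}
\item $|\nabla\varphi|\leq\ep/10$;
\item $\varphi=\ep R/20$ within distance $1$ of the neck;
\item $\varphi=0$ at distance at least $R$ from $\partial B_R$.
\end{itemize}
Put $h_t=e^{2(t\psi+\varphi)}h$, and regard $\gamma_0$ as a map into one half of $X$. Its slices have $h_t$-area at most $e^{2t}R^C$. By the monotonicity formula, a branched minimal sphere of $h_t$ that meets the neck has area at least $c\,e^{2t}e^{\ep R/10}$, with $c$ independent of $R$ and $t$. Fix $R$ so large that $c\,e^{\ep R/10}>R^C$.

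Let $n\geq4$, and let $\W(t)$ be the width of $\gamma_0$ in $(X,h_t)$. Fold any competitor into one half of $X$ and lift it to $Y$. By (\ref{link}) and Lemma \ref{lower}, (\ref{growth}) holds. The spheres given by Lemma \ref{width} have area at most $e^{2t}R^C$, so they avoid the neck. By Lemma \ref{confine} they lie over $\Om$. Hence $\W(t)\in\E(X,h_0)$ for all $t\geq0$. This is the same contradiction as before.

Let $n=3$. The sphere $\gamma_0$ is homotopically non-trivial in $X$, since $X$ retracts onto one half. By \cite{MY}, among the homotopically non-trivial spheres of $(X,h_0)$ there is one of least area, and it is immersed. Its area is at most $R^C$, so it avoids the neck and lies over $\Om$. It is non-trivial in $\pi_2(N_R\setminus B_R)$. Hence its lift to $\ti\Om$ has non-zero linking number with some lift of $B$. After a deck transformation this contradicts (\ref{link}). \qed

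\section{Perturbation of the metric}\label{perturb}

We now prove Theorem \ref{closing}.

\medskip
\textbf{Step 1: a dense almost minimal surface.} After an ambient isotopy and a local flattening, $u_0$ contains small flat discs centered at the points of a finite $\delta/2$-dense set. Apply Theorem \ref{main} relative to their centers, and then make a $C^2$-small perturbation into general position. We get an $\ep$-minimal immersion $u$ with $\frac23\delta$-dense image. Let $\Lambda\subset S$ be the preimage of its multiple points. It is empty if $n\geq5$, finite if $n=4$, and a union of closed curves with normal crossings if $n=3$.

\medskip
\textbf{Step 2: making $H$ vanish near $\Lambda$.} For small $\sigma$, let $\zeta:S\to[0,1]$ be smooth, equal to $0$ within distance $\sigma$ of $\Lambda$ and to $1$ beyond distance $2\sigma$, with $|\nabla\zeta|\leq2/\sigma$. We solve
\begin{equation}\label{local}
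\mathcal H(w)=\zeta\,(H+\sigma^{-2}w).
\end{equation}
Write $\mathcal H(w)=H+\Delta^\perp w+Q(w)$ and $L_\sigma=\Delta^\perp-\sigma^{-2}\zeta$. Then (\ref{local}) reads
$$L_\sigma w=-(1-\zeta)H-Q(w).$$

We claim that $\sup|w|\leq C_0\sigma^2\sup|L_\sigma w|$ for small $\sigma$, with an absolute constant $C_0$. Rescale so that $\sigma=1$, and let $q=\sup|L_\sigma w|$ and $M=\sup|w|$. Kato's inequality gives
$$\Delta(M-|w|)\leq q-\zeta|w|.$$
The function $M-|w|$ is non-negative and vanishes at some point. Let $B_{100}$ be the disc of radius $100$ about this point. Green's formula on the concentric discs of radius up to $200$ gives
$$\int_{B_{100}}\big(M-|w|+\zeta|w|\big)\leq Cq.$$
In $B_{100}$ the set $\Lambda$ lies close to at most two lines, so $\zeta=1$ on some unit disc. Hence $M\leq C_0q$, as claimed.

So $L_\sigma$ is invertible. Use the norms
$$\|g\|_0=\sup|g|+\sigma^{1/2}[g]_{1/2},\qquad\|w\|_2=\sigma^{-2}\sup|w|+\sigma^{-1}\sup|\nabla w|+\|\nabla^2w\|_0.$$
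Schauder estimates give $\|w\|_2\leq C(n)\|L_\sigma w\|_0$ for small $\sigma$. The operator $\mathcal H$ is quasilinear, so on $\|\cdot\|_2$-bounded sets $Q$ has norm and Lipschitz constant $O(\sigma)$. The contraction principle gives a solution of (\ref{local}) with $\|w\|_2\leq C(n)\ep$. It is smooth by elliptic regularity.

The new immersion has $|H|\leq C(n)\ep$, and $H=0$ within distance $\sigma$ of $\Lambda$. It differs from $u$ by $O(\sigma^2)$ in $C^0$ and by $O(\sigma)$ in $C^1$. By transversality, the preimage of its multiple points lies within $O(\sigma^2)$ of $\Lambda$. We call it $u$ again. Now the support of $H$ contains no multiple point.

\medskip
\textbf{Step 3: the conformal factor.} Let $\beta$ be a cutoff on $\R$ equal to $1$ near $0$. For normal vectors $\xi$ at points $p$ near the support of $H$, put
$$f\big(\exp_{u(p)}\xi\big)=\tfrac12\langle H(p),\xi\rangle\,\beta(|\xi|/\tau),$$
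and extend $f$ by zero. For small $\tau$ this is a smooth function on $N$, with $\|f\|_{C^1}\leq C(n)\ep$. By (\ref{conformal}), $u$ is minimal for $e^{2f}h$.

Next we use the device of \cite{IMN}. Add to $f$ the function $s\,\chi(p)|\xi|^2\beta(|\xi|/\tau)$, where $\chi\geq0$ is non-zero and supported in a small disc without multiple points. The surface remains minimal. Its Jacobi operator changes by a non-zero multiple of $s\chi\operatorname{Id}$. By unique continuation this change is definite on the kernel. So $u$ is non-degenerate for small $s\neq0$. Taking $\ep$ small proves the first assertion of Theorem \ref{closing}.

\medskip
\textbf{Step 4: persistence.} Let $h_1$ be the metric just obtained, and let $J:W^{2,4}\to L^4$ be the invertible linearization of the mean curvature at $u$. For a $C^1$ metric $g$, let $\mathcal H_g(w)$ be the $g$-mean curvature of the normal graph of $w$. The graph and the identification of normal bundles are taken with respect to $h_1$. On a small ball of $W^{2,4}$,
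$$\|\mathcal H_g(w)-Jw\|_{L^4}\leq C\|w\|_{W^{2,4}}^2+C\|g-h_1\|_{C^1}.$$
So $w\mapsto w-J^{-1}\mathcal H_g(w)$ preserves any given small ball, once $g$ is $C^1$-close enough to $h_1$. This map is weakly continuous, because $\mathcal H_g$ is quasilinear and $W^{2,4}$ embeds compactly in $C^1$. By the Schauder--Tychonoff theorem it has a fixed point. Thus $g$ has a minimal immersion of class $W^{2,4}$ which is $C^1$-close to $u$.

Measure density with a fixed background metric. For fixed $S$, $[u_0]$ and $j\in\mathbb N$, consider the $C^1$ metrics that admit a somewhere injective minimal immersion in $[u_0]$ with $1/j$-dense image. We have shown that this set has dense interior. There are countably many triples $(S,[u_0],j)$, so the second assertion follows. \qed

\end{document}
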